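# A short proof of the quasi-isometric rigidity of three-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Haïssinsky and Lecuire that a group quasi-isometric to the fundamental group of a compact 3-manifold is virtually such a group. We cut along annuli and tori at the same time. The invariance of the resulting tree follows from an elementary connectedness argument, using a projection of the boundary onto a circle, a sphere or a Schottky set. The rigidity of Kleinian groups follows from the same construction.

## 1. Introduction

**Theorem A.** *A finitely generated group quasi-isometric to the fundamental group of a compact 3-manifold has a torsion-free finite-index subgroup isomorphic to the fundamental group of a compact 3-manifold.*

**Theorem B.** *A finitely generated group quasi-isometric to a finitely generated Kleinian group has a finite-index subgroup isomorphic to a geometrically finite Kleinian group.*

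**Previous results.** Both theorems are due to Haïssinsky and Lecuire [HL], whose proof is the only one I know in full generality. Up to finite kernels, the irreducible case with zero Euler characteristic was known from work of Gromov, Sullivan, Tukia, Cannon–Cooper, Schwartz, Rieffel, Eskin–Fisher–Whyte and Kapovich–Leeb; see [Fr]. Haïssinsky [Ha] treated convex cocompact Kleinian groups.

The proof in [HL] first establishes Theorem B, using local connectivity of limit sets, the Papasoglu–Swenson trees of continua, and an analysis of how components of the domain of discontinuity touch. A second round of cutting and gluing, along tori and using nonpositively curved metrics, leads to Theorem A. Finite kernels are removed by induction on Haken hierarchies.

**What is new.** The contribution is the proof. We keep the plan of [HL], which is to split the group, recognise the vertex groups, and match finite covers using Wise's theorem. We use none of the results of [HL], and make three simplifications.

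1. Invariance of the decomposition is proved directly (§4.2). We need no local connectivity, no theory of cut points or cut pairs, and no general invariance theorem for JSJ splittings such as [Bo1, HaH].
2. The one-ended case uses one tree and one gluing. From Kapovich–Leeb we need only results on graph manifolds.
3. Finite kernels are removed by a one-paragraph argument from virtual fibring (Lemma 3.1).

The idea of pinching the cutting curves to cusps appears in [Ot, Ha]. Lemma 3.1 is an elementary form of Serre's argument for good groups. Lemma 3.3 is standard and is also used in [HL].

**Why not cut along tori first?** Let $\Sigma$ be a surface of genus two with one boundary curve $c$, and let $S$ be a one-holed torus. Glue $S\times I$ to $\Sigma\times S^1$ by identifying $\partial S\times I$ with a vertical boundary annulus. The fundamental group is
$$(\pi_1\Sigma\times\langle t\rangle)*_{\langle t\rangle}\pi_1S .$$
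Every automorphism of the free group $\pi_1\Sigma$ extends to it. Some of these move the JSJ torus group $\langle c,t\rangle$ to infinite Hausdorff distance from all its conjugates. So the invariance of the torus decomposition asserted in [HL, §4.3] fails in this generality. Our decomposition does not use this torus.

## 2. Quoted results

We use freely the classical theory of 3-manifolds and Kleinian groups: the sphere, disc and JSJ decompositions, geometrisation, compact cores, Selberg's lemma and Klein's combination theorem. See [Bon, Mo].

A *Schottky set* is the complement in $S^2$ of at least three disjoint open round discs. A *model group* is a torsion-free orientation-preserving group that is either a lattice acting on $\mathbb H^2$ or $\mathbb H^3$, or a geometrically finite Kleinian group with Schottky limit set. In the last case the convex core has totally geodesic boundary, so its double is a finite-volume hyperbolic manifold which retracts onto it.

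**2.1. Geometric manifolds** (see [Fr, §1]). A group quasi-isometric to the group of a closed aspherical geometric 3-manifold has a finite-index subgroup that maps with finite kernel onto the group of such a manifold. The second manifold is hyperbolic if the first is. A group quasi-isometric to $\mathbb Z^n$ is virtually $\mathbb Z^n$.

**2.2. Free products** [PW]. Suppose $G$ is quasi-isometric to a free product of finitely many finite, cyclic and one-ended groups. Then $G$ is a finite graph of groups with finite edge groups, in which each vertex group is finite or quasi-isometric to one of the one-ended factors.

**2.3. Graph manifolds** [KL1, Theorem 1.1]. Let $W$ be a non-geometric graph manifold, closed or with torus boundary. Its geometric decomposition cuts the universal cover into *blocks*. A quasi-isometry between two such covers induces an isomorphism of the dual trees. It maps blocks to blocks up to a Hausdorff distance depending only on the manifolds and the quasi-isometry constants. Also, $\pi_1W$ is not quasi-isometric to a Seifert manifold group [KL2].

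**2.4. Trees.** Let $Y$ be a geodesic space quasi-isometric to the trivalent tree. A quasi-action on $Y\times\mathbb R$ permutes the fibres $\{y\}\times\mathbb R$ up to uniformly bounded distance [KKL, Theorem B]. A cobounded quasi-action on $Y$ is quasi-conjugate to an action on a locally finite tree [MSW, Theorem 1].

**2.5. Möbius actions.** Let a group act as a geometrically finite convergence group, by uniformly quasi-Möbius maps, on $S^1$, on $S^2$, or on a Schottky set of measure zero. Then the action is conjugate to a Möbius action, by [Ga, CJ], [Tu] and [BKM] respectively. Hence, by [BM] and Selberg's lemma, a finite-index subgroup acts with finite kernel as a model group.

**2.6. Agol and Wise.** A finite-volume hyperbolic 3-manifold virtually fibres over the circle [Ag, Wi]. Its cusp subgroups $P_i$ have finite-index subgroups $P_i^\circ$ with the following property:

> $(*)$ For any finite-index subgroups $P_i'\le P_i^\circ$, there is a finite-index normal subgroup $N$ with $N\cap P_i=P_i'$ for all $i$.

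This is Wise's omnipotence theorem for cusps; see [Wi, 15.6 and 17.14] and [DLW, §4].

**2.7. Relative hyperbolicity.** Given a space on which a group acts geometrically, the *cusped space* is obtained by attaching a horoball $A\times[0,\infty)$, with metric $e^{-2s}dx^2+ds^2$, to each peripheral subspace $A$. The group is relatively hyperbolic when this space is hyperbolic, and its *boundary* is then the boundary of this space. For a geometrically finite Fuchsian or Kleinian group, the convex hull of the limit set serves as cusped space.

- **(a)** Consider a finite bipartite graph of finitely generated groups. If each vertex group of one colour is hyperbolic relative to its edge groups, the whole group is hyperbolic relative to the vertex groups of the other colour [Da, Theorem 0.1]. Cyclic peripheral subgroups may be discarded [DS, Corollary 1.14].
- **(b)** Suppose the peripheral subgroups are one-ended groups of Seifert or graph manifolds. Then each self-quasi-isometry permutes the peripheral subspaces, up to a Hausdorff distance depending only on its constants [BDM, Theorem 4.1 and §11].
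- **(c)** A quasi-isometry $\varphi$ that matches peripheral subspaces up to uniformly bounded distance extends, by $(x,s)\mapsto(\varphi x,s)$, to a quasi-isometry of cusped spaces with controlled constants [CC, HeH]. Indeed, this map and its coarse inverse take points at distance at most $1$ to points at bounded distance. So $\varphi$ transports relative hyperbolicity and induces a quasi-Möbius homeomorphism of boundaries.
- **(d)** Suppose geodesics of the cusped space joining points of an orbit of a non-elementary subgroup stay, outside the horoballs, uniformly close to that orbit. Then the subgroup acts geometrically finitely on its limit set [Hr].
- **(e)** Let a group act geometrically finitely on infinite compacta $Z_1$ and $Z_2$, with every subgroup parabolic on $Z_1$ also parabolic on $Z_2$. Then there is a continuous equivariant surjection $Z_1\to Z_2$. The fibre over a parabolic point is the limit set of its stabiliser, and all other fibres are points [MOY, Theorem 1.1 and Lemma 2.3; see also Ya].
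- **(f)** A torsion-free relatively hyperbolic group with totally disconnected boundary is the free product of a free group and representatives of its peripheral subgroups [Bo2, §10].

## 3. Three lemmas on finite-index subgroups

**Lemma 3.1.** *Let $Q$ be a model group or the group of a closed aspherical geometric 3-manifold. If $E\to Q$ is onto with finite kernel, then $E$ is virtually torsion-free. Hence a finite-index subgroup of $E$ embeds in $Q$ with finite index.*

*Proof.* Consider the class of groups $Q$ for which every such $E$ is virtually torsion-free. It is closed under finite-index overgroups, and under retracts (pull back the extension). It contains free groups, since the extension splits. It contains the groups of closed orientable aspherical surfaces: after passing to the centraliser of the kernel, the kernel $C$ is central, and the extension class in $H^2(Q;C)=C$ dies in a cover of degree $|C|$.

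The class is also closed under extensions $1\to A\to Q\to B\to1$ with $A$ finitely generated. Indeed, the preimage of $A$ in $E$ has a torsion-free characteristic subgroup $A'$ of finite index. Then $E/A'$ is finite-by-$B$, and a torsion-free finite-index subgroup of it has torsion-free preimage in $E$.

A closed aspherical geometric 3-manifold is virtually a surface bundle over the circle or a circle bundle over a surface. A model group is a free or surface group, or a retract of the group of a virtually fibred manifold. The lemma follows. ∎

**Lemma 3.2.** *(a) The cusp subgroups of a model group have property $(*)$.*

*(b) Let $\Sigma$ be a compact oriented surface with $\chi(\Sigma)<0$ and boundary curves $c_i$. Put $P_i=\langle c_i\rangle\times\mathbb Z\le\pi_1\Sigma\times\mathbb Z$. Let $L_i\le P_i$ be finite-index subgroups that all meet $\mathbb Z$ in the same subgroup $k\mathbb Z$. For every $n\ge4$ there is a finite-index normal subgroup $N$ of $\pi_1\Sigma\times\mathbb Z$ with $N\cap P_i=nL_i$ for all $i$.*

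*Proof.* (a) For a surface, fill the cusps with cone points of the desired orders, all at least $4$. The resulting orbifold is hyperbolic, so it has a finite regular manifold cover. Lattices acting on $\mathbb H^3$ are covered by 2.6. In the remaining case the $P_i$ are direct summands of pairwise non-conjugate cusp subgroups $\bar P_i$ of the double. Apply 2.6 to $P_i'+m\bar P_i$, with $m$ sufficiently divisible, and restrict.

(b) Choose generators $(1,k)$ and $(c_i^{a_i},b_i)$ of $L_i$, with $a_i>0$. Filling with cone points as above gives a finite regular cover $\Sigma'\to\Sigma$ of positive genus whose boundary curves over $c_i$ have degree $na_i$. Compose with the mod $k$ homology cover of the capped-off surface, so that the number of these curves is divisible by $k$.

The boundary curves span a direct summand of $H_1(\Sigma')$, and their only relation is that their sum is zero. So there is a homomorphism $h:\pi_1\Sigma'\to\mathbb Z/nk$ with value $nb_i$ on every boundary curve over $c_i$. The subgroup
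$$\{(x,j): x\in\pi_1\Sigma',\ j\equiv h(x)\bmod nk\}$$
meets each conjugate of $P_i$ in the corresponding conjugate of $nL_i$. Take its normal core. ∎

**Lemma 3.3.** *Let $G$ act cocompactly and without inversions on a tree. Let $N_v\le G_v$ be finite-index subgroups such that $N_{gv}=gN_vg^{-1}$, and $N_v\cap G_e=N_w\cap G_e$ for each edge $e=vw$. Then some finite-index subgroup $N\le G$ satisfies $N\cap G_v=N_v$ for all $v$.*

*Proof.* The group $G$ maps onto the fundamental group of the finite graph of finite groups with vertex groups $G_v/N_v$ and edge groups $G_e/(N_v\cap G_e)$. That group is virtually free. Take the preimage of a free subgroup of finite index. ∎

## 4. The invariant tree

In §§4–5, $M$ is compact, orientable and irreducible, with incompressible boundary and one-ended fundamental group $\Gamma$. We assume it is not a closed geometric manifold. Let $X$ be its universal cover, and let $G$ be quasi-isometric to $\Gamma$. Then $G$ quasi-acts properly and coboundedly on $X$.

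### 4.1. The decomposition

Cut $M$ along its JSJ tori, and cut each non-Seifert piece along its characteristic annuli [Bon, Theorems 3.4 and 3.8]. Apart from Seifert manifolds, thickened tori and solid tori, this produces pieces of two kinds, which we call *hyperbolic*. Pared by the cutting annuli and its boundary tori, such a piece is either

- *Fuchsian*: an $I$-bundle over a surface with $\chi<0$, pared along its sides; or
- *rigid*: an acylindrical pared manifold that is not such an $I$-bundle.

Push the hyperbolic pieces slightly off their parings, so that the parings become disjoint properly embedded annuli and tori. Cut $M$ along these surfaces only. We call the remaining pieces *elementary*. Each is a solid torus, or a Seifert or graph manifold with incompressible boundary.

Let $T$ be the dual tree in $X$. It is bipartite. A vertex or edge $c$ of $T$ corresponds to a closed subset $X_c\subset X$ with stabiliser $\Gamma_c$. The edge spaces are strips or planes, called *walls*. Vertices coming from solid tori are called *cyclic*. We may assume:

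> $(\dagger)$ A cyclic vertex has valence at least two. If its valence is two, it has a rigid neighbour.

Valence one would make an annulus inessential. A solid torus of valence two is an $I$-bundle over an annulus or a Möbius band. If its neighbours are Fuchsian, we merge it with them into one $I$-bundle.

For hyperbolic $v$, uniformise $\Gamma_v$ with cusps at the paring. In the Fuchsian case take a lattice acting on $\mathbb H^2$. In the rigid case take, by Thurston's theorem, a geometrically finite Kleinian group whose convex core has totally geodesic, possibly empty, boundary. Let $Z_v$ be the limit set. It is $S^1$ for Fuchsian $v$. For rigid $v$ it is $S^2$ or a Schottky set, of measure zero by Ahlfors' theorem.

**Lemma 4.1.** *If $v$ is rigid, no set $F$ of at most two points disconnects $Z_v$.*

*Proof.* At most one complementary disc has two points of $F$ on its boundary. Call it $D$, and put $D=\emptyset$ if there is none. The boundary of every other disc stays connected when $F$ is removed. Given a separation of $Z_v\setminus F$, add each such disc to the side containing its boundary. The sides stay relatively closed, because a point of $Z_v$ that is a limit of points in a family of discs is also a limit of points on their boundaries. This separates the connected set $S^2\setminus(D\cup F)$, a contradiction. ∎

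### 4.2. Invariance at infinity

Assume there is a hyperbolic piece, since otherwise $T$ is a point. In this subsection $v$ denotes a hyperbolic vertex and $w$ an elementary one.

By 2.7(a), the groups $\Gamma_w$ form a malnormal family, and $\Gamma$ is hyperbolic relative to the non-cyclic ones. Let $\hat X$ be the cusped space for the latter structure, and $Z$ its boundary. Since $X$ is one-ended, $Z$ is connected.

For any vertex $u$, let $\Lambda_u\subset Z$ be the limit set of $X_u$. Then $\Lambda_w$ is a parabolic point or, for cyclic $w$, the pair of fixed points of a loxodromic element. By malnormality the $\Lambda_w$ are pairwise disjoint. Each $\Lambda_v$ is perfect and contains $\Lambda_w$ for every neighbour $w$. Put $Z^\circ=Z\setminus\bigcup_w\Lambda_w$, a set with countable complement.

Let $\hat X_w$ be $X_w$ together with its horoball, if it has one. The components of $\hat X\setminus\hat X_w$ correspond to the edges $e$ at $w$. A point $z\in Z\setminus\Lambda_w$ has a neighbourhood meeting only one of these components, because geodesics between points near $z$ stay near $z$. Thus $Z\setminus\Lambda_w$ is partitioned into open sets $O_e$.

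If $e$ points from $w$ towards $v$, then $\Lambda_v\subset O_e\cup\Lambda_w$. Hence $\Lambda_v\cap\Lambda_{v'}\subset\Lambda_w$ whenever $w$ lies between $v$ and $v'$. In particular, a point of $Z^\circ$ lies in at most one $\Lambda_v$.

**(i)** *Each closed set $O_e\cup\Lambda_w$ is connected.*

Every nonempty clopen subset of it meets $\Lambda_w$, because $Z$ is connected. So if it is disconnected, it has two components, each containing exactly one fixed point of a loxodromic generator of $\Gamma_e$. Both components are invariant, so north–south dynamics forces them to be points. This is impossible, since the set contains some $\Lambda_v$.

For an edge $e=vw$, call $C_e=Z\setminus O_e$ a *branch at $v$*. It is connected by (i) and $(\dagger)$, and it meets $\Lambda_v$ in $\Lambda_w$. Distinct branches at $v$ are disjoint, since their intersection lies in two different sets $\Lambda_w$.

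The sets $\hat X_w$ are uniformly quasiconvex and form a locally finite family. So their shadows in $\hat X\cup Z$, seen from a point of $X_v$, have diameters tending to zero. Everything beyond $w$ lies in the closure of the shadow of $\hat X_w$. In particular, a limit of points lying beyond distinct neighbours of $v$ belongs to $\Lambda_v$. This gives:

**(ii)** *The branches at $v$ have diameters tending to zero, and together with $\Lambda_v$ they cover $Z$.*

**(iii)** *Two distinct points of $Z^\circ$ either lie in a common $\Lambda_v$, or lie in different sets $O_e$ at some $w$.*

To prove (iii), suppose the second alternative fails, and start at any $v$. If the points are not both in $\Lambda_v$, they are both in one branch at $v$, say beyond $w$. They then lie in $O_{e'}$ for another edge $e'=wv'$. Move to $v'$ and repeat. The process stops, since otherwise both points would lie in arbitrarily small shadows.

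**Proposition 4.2.** *There is a continuous surjection $\pi_v:Z\to Z_v$ whose fibres are the branches at $v$ and the single points of $\Lambda_v\cap Z^\circ$. Consequently:*

- **(R)** *If $v$ is rigid and $|F|\le2$, then $\Lambda_v\setminus F$ lies in one component of $Z\setminus F$.*
- **(F)** *If $v$ is Fuchsian, any two distinct points of $\Lambda_v\cap Z^\circ$ disconnect $Z$, but neither does so alone.*

*Proof.* A geodesic of $\hat X$ that leaves $X_v$ and returns does so through a single wall $X_e\subset X_w$. If $w$ is cyclic, the excursion stays near $X_e$. Otherwise it stays near a path going vertically into the horoball and vertically back, so it is near $X$ only near its ends. Passing to limits, we obtain:

> $(\ddagger)$ For each $r$ there is $R$ such that, on any geodesic with endpoints in $X_v\cup\Lambda_v$, the points within $r$ of $X$ are within $R$ of $X_v$.

By 2.7(d), $\Gamma_v$ acts geometrically finitely on $\Lambda_v$. Its parabolic subgroups fix edges at $v$, so they are parabolic on $Z_v$. By 2.7(e) there is a continuous surjection $\Lambda_v\to Z_v$ that collapses exactly the adjacent sets $\Lambda_w$. Extend it to be constant on each branch. The extension is continuous by (ii).

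The map $\pi_v$ is closed and has connected fibres, so preimages of connected sets are connected. Since $Z_v$ is a circle in the Fuchsian case, (F) follows. In the rigid case, $\pi_v^{-1}(Z_v\setminus\pi_vF)$ is connected by Lemma 4.1. It misses $F$ and contains all but finitely many points of the perfect set $\Lambda_v$. Taking its closure in $Z\setminus F$ gives (R). ∎

**Proposition 4.3.** *Every homeomorphism $h$ of $Z$ permutes the sets $\Lambda_v$.*

*Proof.* Let $x,y$ be distinct points of $h(\Lambda_v\cap Z^\circ)\cap Z^\circ$. We claim they lie in a common $\Lambda_{v'}$. If not, by (iii) they lie in $O_{e_1}$ and $O_{e_2}$, for distinct edges at some $w$. Thus $\Lambda_w$ separates them, and by (R) the vertex $v$ is Fuchsian. By (F), neither $x$ nor $y$ disconnects $Z$, but there is a nonconstant continuous function
$$f:Z\setminus\{x,y\}\to\{0,1\}.$$

Suppose $f$ is constant, say $0$, on $\Lambda_w$. For each edge $e$ at $w$, the function equal to $f$ on $O_e$ and to $0$ elsewhere is continuous. Its domain is $Z$ minus at most one of $x,y$, so it vanishes. Hence $f=0$, a contradiction.

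So $\Lambda_w=\{a,b\}$ with $f(a)\ne f(b)$. By (i) there is no third edge at $w$, and by (R) neither neighbour of $w$ is rigid. This contradicts $(\dagger)$ and proves the claim.

A point of $Z^\circ$ lies in at most one $\Lambda_{v'}$. So $h$ maps all but countably many points of $\Lambda_v$ into a single $\Lambda_{v'}$. As $\Lambda_v$ is perfect, $h\Lambda_v\subset\Lambda_{v'}$. Applying this to $h^{-1}$ gives $\Lambda_v\subset h^{-1}\Lambda_{v'}\subset\Lambda_{v''}$. This forces $v''=v$, and so $h\Lambda_v=\Lambda_{v'}$. ∎

### 4.3. Coarse invariance

Refine $T$ to a tree $T'$ by cutting into blocks each $X_w$ that covers a non-geometric graph manifold.

**Proposition 4.4.** *The group $G$ acts on $T'$, preserving the set of hyperbolic vertices. The Hausdorff distance between $gX_c$ and $X_{gc}$ is bounded independently of $g\in G$ and of the vertex or edge $c$.*

*Proof.* First consider $T$, which we may assume has a hyperbolic vertex. By 2.7(b,c), $G$ uniformly coarsely permutes the non-cyclic $X_w$ and quasi-acts on $\hat X$. Its action on $Z$ permutes the parabolic points, and by Proposition 4.3 it permutes the $\Lambda_v$. It also permutes the cyclic $\Lambda_w$, because these are the two-point intersections $\Lambda_v\cap\Lambda_{v'}$. Adjacency is the relation $\Lambda_w\subset\Lambda_v$. So $G$ acts on $T$.

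Let $u$ be hyperbolic or cyclic. By cocompactness, each point of $X_u$ is uniformly close to a geodesic with endpoints in $\Lambda_u$. The Morse lemma and $(\ddagger)$, which is clear for cyclic vertices, place $gX_u$ in a uniform neighbourhood of $X_{gu}$. Using $g^{-1}$ gives the reverse inclusion. Walls are then preserved too: a wall separates its two vertex spaces, so a point within $R$ of both is within $R$ of the wall.

By 2.3, $G$ uniformly coarsely preserves the blocks and their adjacency. It remains to check that it respects the attachment of edges of $T$ to blocks. Let $X_e$ lie in the boundary of a block $B\subset X_w$. Distinct boundary planes of a block intersect coarsely in a fibre, and adjacent blocks have non-parallel fibres. So the blocks of $X_w$ that coarsely contain $X_e$ are:

- $B$ and all its neighbours, if $X_e$ is a strip parallel to the fibres of $B$;
- $B$ alone, otherwise.

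Since $B$ has infinitely many neighbours, this set of blocks determines $B$. ∎

We pass to a subgroup of index at most two so that $G$ acts without inversions.

We will use a standard observation (cf. [KL1, Lemma 5.2]). Suppose a proper cobounded quasi-action uniformly coarsely permutes a locally finite family of sets $X_c$. Every point can be moved into a fixed ball, and only finitely many of the sets come near that ball. Hence there are finitely many orbits of indices, and each stabiliser quasi-acts coboundedly on its set.

In particular $T'/G$ is finite. Each $G_v$ is quasi-isometric to $X_v$, by a map that matches the cosets of its edge groups with the walls.

## 5. The vertex groups

Call the non-hyperbolic vertices of $T'$ *fibred*. For such a vertex, $X_v$ is quasi-isometric to $\mathbb R$, to $\mathbb R^2$, or to $Y\times\mathbb R$. Here $Y$ is the universal cover of a compact hyperbolic 2-orbifold with nonempty geodesic boundary.

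For a finite-index subgroup $H\le G_v$ and an edge $e$ at $v$, write $H_e=H\cap G_e$. Say that a compact orientable irreducible 3-manifold $V$ *realises* $H$ if $H=\pi_1V$ and the groups $H_e$ are carried by disjoint incompressible annuli and tori in $\partial V$, one for each $H$-orbit of edges at $v$. Finite-index subgroups of $H$ are then realised by finite covers of $V$.

**Proposition 5.1.** *Each $G_v$ has a realised finite-index subgroup $H$. For hyperbolic $v$, it is a model group whose cusp subgroups are the $H_e$. For fibred $v$, it is realised by a product $\Sigma\times S^1$, where $\Sigma$ is an orientable surface with nonempty boundary.*

*Proof.* Let $v$ be hyperbolic. By 2.7(c), $G_v$ acts geometrically finitely on $Z_v$ by uniformly quasi-Möbius maps, with the $G_e$ as maximal parabolic subgroups. By 2.5 and Lemma 3.1, a finite-index subgroup is a model group. Its truncated convex core, multiplied by $I$ in the Fuchsian case, realises it.

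Now let $v$ be fibred.

*Step 1: $G_v$ has a finite-index subgroup $H=F\times\langle t\rangle$ with $F$ free.* This is 2.1, except in the case $Y\times\mathbb R$. There 2.4 gives a cocompact action on a locally finite tree. By the observation ending §4, the vertex stabilisers quasi-act coboundedly on fibres. So they are two-ended and undistorted, and by local finiteness they are commensurable.

Let $t$ be an element of infinite order in one of them. Each $g\in G_v$ satisfies $gt^pg^{-1}=t^q$ for some $p,q\neq0$, and $|p|=|q|$ because $t$ is undistorted. Since $G_v$ is finitely generated, we may replace $t$ by a power so that $\langle t\rangle$ is normal. The quotient acts properly and cocompactly on the subtree fixed by $t$, so it is virtually free. This gives $H$. Moreover, $t$ moves points of $Y$ a bounded amount, and $F$ quasi-acts properly and coboundedly on $Y$.

*Step 2: each cyclic $H_e$ may be assumed maximal cyclic in $H$.* It has finite index in a unique maximal cyclic subgroup $\bar H_e$. Cyclic subgroups of $F\times\mathbb Z$ are separable [Sc], and there are finitely many orbits of edges. So some finite-index normal subgroup meets each $\bar H_e$ inside $H_e$. Replace $H$ by this subgroup, which again has the form in Step 1.

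Parallel strips have commensurable stabilisers, so they now have equal stabilisers. These properties persist in finite-index subgroups.

*Step 3: construction of the manifold.* If $H\cong\mathbb Z$, all $H_e$ equal $H$. Take a solid torus with parallel longitudinal annuli.

If $H\cong\mathbb Z^2$, then $X_v$ has two boundary planes. Each is a wall, or contains a family of parallel strips, or contains no wall. Pass to a subgroup fixing the at most two plane walls. Take $T^2\times I$, using one side for each plane wall and one side for each direction of strips.

In the case $Y\times\mathbb R$, call a strip *vertical* if it is parallel to the fibres. Every other wall projects onto a boundary line of $Y$. Let $\mathcal L$ be the set of these lines; it is permuted by $G_v$. The base orbifold has a geometrically finite hyperbolic structure with cusps corresponding to $\mathcal L$ and geodesic boundary elsewhere. By 2.7(c), $F$ is hyperbolic relative to the cyclic stabilisers $F_\ell$, $\ell\in\mathcal L$, and its boundary is the limit set of this structure. There are two cases.

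- If $\mathcal L$ contains all boundary lines, this limit set is a circle. By 2.5, after passing to finite index, $F=\pi_1\Sigma$ and the $F_\ell$ are the boundary subgroups.
- Otherwise it is a Cantor set. By 2.7(f), generators of suitable representatives $F_\ell$ form part of a basis of $F$. So $F=\pi_1\Sigma$ for a disc with holes, where the $F_\ell$ correspond to some of the holes and the outer boundary curve is unused.

Thus each $H$-orbit in $\mathcal L$ has its own boundary torus in $\Sigma\times S^1$, with group $F_\ell\times\langle t\rangle$. Over $\ell$ there is either a single plane wall, whose stabiliser is this whole group, or a family of parallel strips with a common primitive cyclic stabiliser. Use the whole torus in the first case and parallel annuli in the second.

Vertical strips have stabiliser $\langle t\rangle$. If one exists, the line below it is not in $\mathcal L$, because walls are disjoint. So there is an unused boundary torus, and we put all the vertical annuli on it. ∎

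## 6. Proofs of the theorems

### Theorem A: the one-ended case

For closed geometric manifolds, apply 2.1 and Lemma 3.1. Otherwise we are in the setting of §§4–5.

Choose subgroups $H_v$ as in Proposition 5.1. We make all choices $G$-equivariant by working at orbit representatives, taking normal cores in $G_v$, and conjugating. We now find subgroups $N_v\le H_v$ satisfying Lemma 3.3. They depend on an integer $n\geq4$, to be chosen sufficiently divisible.

*Fibred vertices.* If $H_v$ is abelian, put $N_v=nH_v$. Otherwise let $C_v$ be the subgroup of $k$-th powers in the centre of $H_v$, where $k$ is a common multiple of all the indices $[G_u:H_u]$.

Suppose an edge $e$ joins two fibred vertices $v,w$. They are adjacent blocks, and $X_e$ is a plane. The centres of $H_v$ and $H_w$ lie in $G_e$, and they intersect trivially because the fibres are not parallel. So
$$L_e=C_vC_w\cong\mathbb Z^2$$
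lies in $H_v\cap H_w$, and meets the two centres in $C_v$ and $C_w$ respectively.

Apply Lemma 3.2(b) to $H_v$. Use $L_e$ on the boundary tori corresponding to such edges, and $\langle c_i\rangle\times C_v$ on the others. Let $N_v$ be the normal core in $G_v$ of the resulting subgroup. Since the $L_e$ are equivariant,
$$N_v\cap G_e=nL_e=N_w\cap G_e$$
for each edge between fibred vertices.

For every edge $e$ at a fibred vertex $v$, the group $H_v\cap G_e$ is either all of $H_v$ or a direct summand of a boundary torus group. So $N_v\cap G_e$ consists of $n$-th powers of elements of $G_e$.

*Hyperbolic vertices.* Every neighbour $w$ of a hyperbolic vertex $v$ is fibred. For $e=vw$, the subgroup $P^\circ\le H_v\cap G_e$ from Lemma 3.2(a) has finite index in $G_e$. So it contains $N_w\cap G_e$ when $n$ is sufficiently divisible. There are finitely many orbits of edges, so one $n$ works for all of them. Lemma 3.2(a), followed by taking the normal core in $G_v$, gives $N_v$ with $N_v\cap G_e=N_w\cap G_e$ at every edge.

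*Gluing.* Lemma 3.3 gives a finite-index subgroup $N\le G$ whose vertex stabilisers are the $N_v$. They are torsion-free, so $N$ is too. They are also realised. Every isomorphism between the groups of two annuli, or of two tori, is induced by a homeomorphism. So we can glue the realising manifolds according to the finite graph of groups $T'/N$. By van Kampen's theorem, the resulting compact 3-manifold has fundamental group $N$.

### Theorem A: the general case

Pass to the orientation cover, cap off boundary spheres, and decompose along spheres and discs. This writes the group as a free product of finite groups, infinite cyclic groups, and one-ended groups of the kind just treated.

Split $G$ as in 2.2. Each vertex group has a torsion-free normal subgroup of finite index that is a compact 3-manifold group, possibly trivial. These subgroups meet the finite edge groups trivially. By Lemma 3.3, a finite-index subgroup of $G$ is a free product of finitely many such groups and infinite cyclic groups. It is the fundamental group of a connected sum. ∎

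### Theorem B

We may assume the Kleinian group $K$ is torsion-free. Suppose first that it is one-ended. The cocompact and abelian cases follow from 2.1 and Lemma 3.1. Otherwise apply the construction above to a compact core $M$, which is atoroidal.

Each non-cyclic elementary piece is now a collar of a boundary torus, with walls on one side only. So the corresponding pieces in Proposition 5.1 are thickened tori with one side unused. By 2.7(c), $G$ is hyperbolic relative to these vertex groups, so every $\mathbb Z^2$ in $G$ lies in one of them. Hence the orientation cover of the glued manifold is atoroidal. It is irreducible, being a union of irreducible pieces along incompressible surfaces. Hyperbolisation shows that its group is a geometrically finite Kleinian group.

In general, $K$ is a free product of infinite cyclic and one-ended groups. If there is more than one factor, no factor is a lattice. So each one-ended factor is $\mathbb Z^2$ or has negative Euler characteristic. Uniformise it, and any Kleinian group quasi-isometric to it, as geometrically finite groups without rank-one cusps. By 2.7(b,c) their limit sets are homeomorphic, so neither is the whole sphere.

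The general case of Theorem A therefore produces a free product of geometrically finite groups with nonempty domains of discontinuity. By Klein's combination theorem it is isomorphic to a geometrically finite Kleinian group. ∎

## References

- [Ag] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
- [BDM] J. Behrstock, C. Druţu, L. Mosher, *Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity*, Math. Ann. 344 (2009).
- [BKM] M. Bonk, B. Kleiner, S. Merenkov, *Rigidity of Schottky sets*, Amer. J. Math. 131 (2009).
- [BM] A. Beardon, B. Maskit, *Limit points of Kleinian groups and finite sided fundamental polyhedra*, Acta Math. 132 (1974).
- [Bon] F. Bonahon, *Geometric structures on 3-manifolds*, in Handbook of Geometric Topology (2002).
- [Bo1] B. Bowditch, *Cut points and canonical splittings of hyperbolic groups*, Acta Math. 180 (1998).
- [Bo2] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
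- [CC] J. Cannon, D. Cooper, *A characterization of cocompact hyperbolic and finite-volume hyperbolic groups in dimension three*, Trans. Amer. Math. Soc. 330 (1992).
- [CJ] A. Casson, D. Jungreis, *Convergence groups and Seifert fibered 3-manifolds*, Invent. Math. 118 (1994).
- [Da] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).
- [DLW] P. Derbez, Y. Liu, S. Wang, *Chern–Simons theory, surface separability, and volumes of 3-manifolds*, J. Topol. 8 (2015).
- [DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).
- [Fr] R. Frigerio, *Quasi-isometric rigidity of piecewise geometric manifolds*, arXiv:1602.02603.
- [Ga] D. Gabai, *Convergence groups are Fuchsian groups*, Ann. of Math. 136 (1992).
- [Ha] P. Haïssinsky, *Hyperbolic groups with planar boundaries*, Invent. Math. 201 (2015).
- [HaH] M. Haulmark, G. C. Hruska, *On canonical splittings of relatively hyperbolic groups*, arXiv:1912.00886.
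- [HeH] B. Healy, G. C. Hruska, *Cusped spaces and quasi-isometries of relatively hyperbolic groups*, arXiv:2010.09876.
- [HL] P. Haïssinsky, C. Lecuire, *Quasi-isometric rigidity of three-manifold groups*, arXiv:2005.06813.
- [Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).
- [KKL] M. Kapovich, B. Kleiner, B. Leeb, *Quasi-isometries and the de Rham decomposition*, Topology 37 (1998).
- [KL1] M. Kapovich, B. Leeb, *Quasi-isometries preserve the geometric decomposition of Haken manifolds*, Invent. Math. 128 (1997).
- [KL2] M. Kapovich, B. Leeb, *3-manifold groups and nonpositive curvature*, Geom. Funct. Anal. 8 (1998).
- [Mo] J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds*, in The Smith Conjecture (1984).
- [MOY] Y. Matsuda, S. Oguni, S. Yamagata, *Blowing up and down compacta with geometrically finite convergence actions of a group*, arXiv:1201.6104.
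- [MSW] L. Mosher, M. Sageev, K. Whyte, *Quasi-actions on trees I. Bounded valence*, Ann. of Math. 158 (2003).
- [Ot] J.-P. Otal, *Certaines relations d'équivalence sur l'ensemble des bouts d'un groupe libre*, J. London Math. Soc. 46 (1992).
- [PW] P. Papasoglu, K. Whyte, *Quasi-isometries between groups with infinitely many ends*, Comment. Math. Helv. 77 (2002).
- [Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978); correction, 32 (1985).
- [Tu] P. Tukia, *On two-dimensional quasiconformal groups*, Ann. Acad. Sci. Fenn. 5 (1980).
- [Wi] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209 (2021).
- [Ya] W. Yang, *Peripheral structures of relatively hyperbolic groups*, J. Reine Angew. Math. 689 (2014).
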